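\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{mathptmx}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\renewcommand{\proofname}{\textup{\textbf{Proof}}}

\newcommand{\Cm}{C^{*}_{\max}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wT}{\widetilde{T}}

\title{A short proof of the maximal coarse Baum-Connes conjecture\\
for A-by-FCE coarse fibrations}
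\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} In this paper, we give a short proof of a theorem of Guo, Wang and Zhang: the maximal coarse Baum-Connes conjecture holds for bounded geometry spaces with an A-by-FCE coarse fibration structure. After a reduction to coarse disjoint unions, one explicit formula shows that every $K_1$-class of the maximal Roe algebra comes from a space with Property A. This gives surjectivity of the assembly map, and injectivity follows from surjectivity for an auxiliary space. The proof needs no twisted Roe algebras, algebras at infinity, asymptotic morphisms or groupoids.

\medskip
\noindent\textbf{2020 MR Subject Classification.} 46L80, 19K56

\tableofcontents

\section{Introduction}

Let $X$ be a discrete metric space with bounded geometry. The maximal coarse Baum-Connes conjecture \cite{GWY08} is the variant of the coarse Baum-Connes conjecture \cite{HR95} in which the Roe algebra is given its maximal norm. It predicts that the assembly map
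\[\mu:\lim_{d\to\infty}K_*(P_d(X))\longrightarrow K_*(\Cm(X))\]
is an isomorphism. By the work of G.~Yu \cite{Yu00} and of J.~\v{S}pakula and R.~Willett \cite{SW13}, this is true if $X$ has Property A, and more generally if $X$ coarsely embeds into Hilbert space. Beyond these spaces there are results in both directions.

$\bullet$ \textbf{Negative side:} Certain expanders are counterexamples to the original conjecture \cite{HLS02}. A recent preprint \cite{OAI26} announces that even the maximal assembly map can fail to be injective.

$\bullet$ \textbf{Positive side:} X.~Chen, Q.~Wang and G.~Yu \cite{CWY13} proved the maximal conjecture for spaces with a fibred coarse embedding into Hilbert space (FCE), a class which contains many expanders. M.~Finn-Sell \cite{Fin14} later derived their theorem from J.-L.~Tu's theorem on a-T-menable groupoids \cite{Tu99}. Extensions and fibrations over coarsely embeddable spaces, among them the relative expanders of \cite{AT15}, are treated in \cite{DWY23,GLWZ21,DG24}. L.~Guo, Q.~Wang and C.~Zhang allowed an FCE base and obtained the following result.

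\begin{theorem}[{\cite[Theorem 1.1]{GWZ}}]\label{main}
The maximal coarse Baum-Connes conjecture is true for every discrete metric space with bounded geometry that has an A-by-FCE coarse fibration structure.
\end{theorem}

The proof in \cite{GWZ}, which is the only one we know of, reduces the theorem to the Property A case by changing coefficients. It constructs Roe algebras at infinity, two twisted versions of them, and a localization algebra for each. These are compared by Bott and Dirac asymptotic morphisms, and one of the twisted algebras is cut into ideals along coherent systems of open sets. This suggests a question.

\begin{question}
Can one reach the Property A case by changing the space, and leave the coefficients alone?
\end{question}

We show that one can. Suppose that $X$ is a coarse disjoint union of blocks $X_n$, each lying over a finite subset of the base. Given an invertible element $u$ over $X$, we twist it by the Fock representation of the fibred embedding and cut it down with a Bott-Dirac operator. The result is the invertible element \eqref{eq:v}, which has the same $K_1$-class as $u$. After a small perturbation it has finite propagation over a larger space $W$. Roughly, $W$ is obtained by attaching to each point of $X_n$ a piece of a Rips complex of the base, magnified $n$ times. The magnification forces $W$ to have Property A, so the class of $u$ lies in the image of $\mu$. Nothing more has to be done analytically, because injectivity is a formal consequence of surjectivity for a second space of the same kind.

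We use no result of \cite{GWZ}, nor the theorems of \cite{CWY13} or \cite{Tu99}. The one deep input is the Property A case (Theorem \ref{yu}), on which \cite{GWZ} also relies. We apply it only to individual spaces and without coefficients. We also use the formal properties of the assembly map listed in Section \ref{s3} and the commutation relations on Fock space.

Several ideas are borrowed. The weighted Bott-Dirac operator is due to N.~Higson, G.~Kasparov and J.~Trout \cite{HKT98,HK01}. Its use in coarse geometry goes back to \cite{Yu00}, and the closest model for our construction is the index map with a scaling parameter in \cite[Chapter 12]{WY20}. The decomposition into annuli is taken from \cite{CWY13,GWZ}. Shortening a homotopy by stacking its stages is a standard device, see \cite{WY20}. Gaining control by a transfer is familiar from the Farrell-Jones conjecture \cite{BLR08}, and rescaled complexes appear in \cite{Wri05}. The passage from surjectivity to injectivity follows the principle from surgery theory that uniqueness is a relative form of existence. What we have not seen elsewhere is the lifting of classes to $W$ and the resulting proof.

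The paper is organized as follows. Sections \ref{s2} and \ref{s3} contain definitions, two lemmas on Property A, and a criterion for a class to lie in the image of $\mu$. In Section \ref{s4} we reduce Theorem \ref{main} to surjectivity in degree one for coarse disjoint unions. Section \ref{s5} gives the estimates for the Bott-Dirac operator, and Section \ref{s6} constructs the transfer. In Section \ref{s7} we build $W$ and finish the proof.

\section{A-by-FCE coarse fibration structure}\label{s2}

In this section we fix the hypotheses and record how Property A will be verified. Balls are closed. A discrete space has \emph{bounded geometry} if, for each $R$, its $R$-balls have uniformly bounded cardinality. We may take such spaces to be uniformly discrete, by adding $1$ to all nonzero distances. A map is \emph{bornologous} if it sends pairs at distance at most $R$ to pairs at distance at most some $S(R)$. It is \emph{coarse} if, in addition, preimages of bounded sets are bounded. Products carry the sum metric.

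\begin{definition}
A partition of unity $(\varphi_i)$ has \emph{$(R,\eps)$-variation} if $\sum_i|\varphi_i(x)-\varphi_i(x')|\leqslant\eps$ whenever $d(x,x')\leqslant R$. A family of metric spaces has \emph{equi-Property A} if for all $R,\eps>0$ there is $S$ such that every member carries a partition of unity with $(R,\eps)$-variation whose sets $\{\varphi_i\neq0\}$ have diameter at most $S$. For a single space we speak of \emph{Property A}.
\end{definition}

For spaces with uniformly bounded geometry this is equivalent to the usual definition by unit vectors $\xi_x\in\ell^2(X)$, see \cite[Section 2]{DG07}. In one direction, take $\varphi_z(x)=\xi_x(z)^2$. The property pulls back along uniform coarse embeddings, and it is preserved by products with $\mathbb{R}^M$ for fixed $M$.

\begin{definition}[\cite{CWY13}]\label{fce}
A \emph{fibred coarse embedding} of $Y$ into a Hilbert space $H$ consists of Hilbert spaces $H_y$, points $s(y)\in H_y$, and non-decreasing functions $\rho_1,\rho_2$ tending to infinity, subject to the following requirement. For each $L>0$ there is a bounded set $K_L\subseteq Y$ such that every $C\subseteq Y\setminus K_L$ of diameter less than $L$ carries bijective affine isometries $t_C(z):H_z\to H$, $z\in C$, for which
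\begin{enumerate}
\item[(1)] $\rho_1(d(z,z'))\leqslant|t_C(z)s(z)-t_C(z')s(z')|\leqslant\rho_2(d(z,z'))$ for $z,z'\in C$;
\item[(2)] $t_C(z)t_{C'}(z)^{-1}$ is independent of $z\in C\cap C'$.
\end{enumerate}
\end{definition}

We take $H$ to be real and separable. This is no restriction, since only countably many affine isometries of $H$ will occur.

\begin{definition}[\cite{GWZ}]
An \emph{A-by-FCE coarse fibration structure} on $X$ is a bornologous surjection $p:X\to Y$ of discrete spaces with bounded geometry such that $Y$ has a fibred coarse embedding into Hilbert space, the fibres $\{p^{-1}(y)\}_{y\in Y}$ have equi-Property A, and for each $R$ the family $\{p^{-1}(B(y,R))\}_{y\in Y}$ is uniformly coarsely equivalent to the family of fibres.
\end{definition}

From now on $Y$ and its fibred coarse embedding are fixed. We call a discrete space $X$ with bounded geometry, together with a bornologous map $p:X\to Y$, \emph{admissible} if
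\begin{equation}\label{eq:adm}
\{p^{-1}(B(y,R))\}_{y\in Y}\ \text{has equi-Property A for every } R.
\end{equation}
The spaces in Theorem \ref{main} are admissible, and so are subspaces of admissible spaces. We shall prove the conjecture for all admissible spaces. Replacing $d(x,x')$ by the coarsely equivalent metric $d(x,x')+d(p(x),p(x'))$, we may always assume that $p$ is $1$-Lipschitz.

\begin{lemma}[Cf.\ {\cite[Theorem 3.1]{DG07}}]\label{glue}
Suppose that for all $R,\eps>0$ the members of a family carry partitions of unity with $(R,\eps)$-variation, and that all the sets $\{\varphi_i\neq0\}$ together form a family with equi-Property A. Then the original family has equi-Property A.
\end{lemma}
\begin{proof}
The $R$-neighbourhoods of the sets $\{\varphi_i\ne0\}$ also have equi-Property A. Choose on them partitions of unity $(\psi_{ij})_j$ with $(R,\eps)$-variation and uniformly bounded supports. Then $(\varphi_i\psi_{ij})_{i,j}$ has $(R,2\eps)$-variation and uniformly bounded supports.
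\end{proof}

\begin{lemma}\label{magnify}
Let $a:W\to\ell^1(I)$ be a $1$-Lipschitz map with nonnegative coordinates $a_i$. If $\{\|a\|_1<K\}$ has Property A for every $K$, and the sets $\{a_i\neq0\}$, $i\in I$, have equi-Property A, then $W$ has Property A.
\end{lemma}
\begin{proof}
Append to $a$ the coordinate $(K-\|a\|_1)_+$. The new vector is $2$-Lipschitz and has norm at least $K$. Normalizing it gives a partition of unity with $(R,4R/K)$-variation. Apply Lemma \ref{glue} with $K$ large.
\end{proof}

\section{The maximal coarse Baum-Connes conjecture}\label{s3}

In this section we state the results that we quote, and derive a criterion for a class to lie in the image of $\mu$.

Let $X$ be discrete with bounded geometry, and let $\cH$ be a separable infinite-dimensional Hilbert space. The $*$-algebra $\mathbb{C}[X]$ consists of the $X$-by-$X$ matrices of finite propagation whose entries are uniformly bounded compact operators on $\cH$. Its closure on $\ell^2(X,\cH)$ is $C^*(X)$, and its completion in the largest $C^*$-seminorm is $\Cm(X)$. Enlarging $\cH$ induces an isomorphism on $K$-theory, which we suppress.

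A matrix $T$ of propagation at most $R$ with uniformly bounded entries, compact or not, is a sum of at most $C_R$ products of a diagonal matrix and a partial translation. Here $C_R$ depends only on $X$ and $R$, and $C_0=1$. Hence $T$ is a multiplier of $\Cm(X)$, and
\begin{equation}\label{eq:CR}
\|T\|\leqslant C_R\sup_{x,x'}\|T(x,x')\|
\end{equation}
(cf.\ \cite[Lemma 3.4]{GWY08}). Norms of matrices always refer to the multiplier algebra of $\Cm(X)$.

A proper metric space $Z$ has bounded geometry if some net $X\subseteq Z$ does. Put $KX_*(Z)=\lim_dK_*(P_d(X))$, where $P_d(X)$ is the Rips complex, and $K_*(\Cm(Z))=K_*(\Cm(X))$. The conjecture for $Z$ asserts that $\mu:KX_*(Z)\to K_*(\Cm(Z))$ is an isomorphism. We use three standard properties, for which see \cite{HRY93,HR95,WY20} and, for the maximal norm, \cite{GWY08,OOY09,CWY13}.

\begin{enumerate}
\item[(F1)] Both sides are functors for coarse maps, close maps induce the same homomorphism, and $\mu$ is natural. There is a map $K_*(Z)\to KX_*(Z)$, $\alpha\mapsto\bar\alpha$, which is natural for continuous coarse maps. For $Z=P_d(X)$ it is the canonical map to the limit.
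\item[(F2)] Let $Z=A\cup B$ with $A,B$ closed, and let $A_R,B_R$ be their closed $R$-neighbourhoods. Each of the two functors $h_*$ has an exact sequence
\[\cdots\to h_{*+1}(Z)\xrightarrow{\ \partial\ }\lim_{R\to\infty}h_*(A_R\cap B_R)\to h_*(A)\oplus h_*(B)\to h_*(Z)\to\cdots,\]
and $\mu$ commutes with these sequences. If the cover is \emph{excisive}, meaning that each $A_R\cap B_R$ lies in a bounded neighbourhood of $A\cap B$, then the limit is $h_*(A\cap B)$.
\item[(F3)] $K_*(\Cm(Z\times\mathbb{N}))=0$.
\end{enumerate}

\begin{remark}
Property (F2) is usually stated for excisive covers, but excisiveness serves only to identify the limit. For discrete $Z$, the first sequence comes from the closed cover $P_d(Z)=P_d(A_d)\cup P_d(B_d)$, whose intersection is $P_d(A_d\cap B_d)$. The second comes from the closures of the ideals $\bigcup_R\mathbb{C}[A_R]$ and $\bigcup_R\mathbb{C}[B_R]$. These have sum $\Cm(Z)$, and their intersection is the closure of $\bigcup_R\mathbb{C}[A_R\cap B_R]$. The closures are maximal completions, because representations of these ideals extend to $\mathbb{C}[Z]$ by the decomposition behind \eqref{eq:CR}. Property (F3) is the usual Eilenberg swindle, which is defined on $\mathbb{C}[Z\times\mathbb{N}]$ and so passes to the maximal completion.
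\end{remark}

\begin{theorem}[{\cite{Yu00}, \cite[Proposition 1.3]{SW13}}]\label{yu}
If $W$ is a discrete space with bounded geometry and Property A, then $\Cm(W)=C^*(W)$, and $\mu$ is an isomorphism for $W$.
\end{theorem}

Let $q:W\to X$ be a coarse map of discrete spaces with bounded geometry. Suppose that for each $x\in q(W)$ we are given mutually orthogonal projections $(e_w)_{w\in q^{-1}(x)}$ on $\cH$ with sum $1$. Call a matrix $T$ supported on $q(W)\times q(W)$ \emph{$W$-controlled} if there is $S$ such that
\[e_w\,T(q(w),q(w'))\,e_{w'}=0\quad\text{whenever}\quad d(w,w')>S.\]
Such matrices are closed under sums, products and adjoints.

\begin{lemma}\label{lift}
Suppose that $W$ has Property A, that $T\in\mathbb{C}[X]$ is $W$-controlled, and that $1+T$ is invertible in $\Cm(X)^+$. Then $[1+T]\in K_1(\Cm(X))$ lies in the image of $\mu$.
\end{lemma}
\begin{proof}
Define an isometry $\Phi:\ell^2(q(W),\cH)\to\ell^2(W,\cH)$ by $(\Phi\xi)(w)=e_w\xi(q(w))$. Then $\Phi T\Phi^*\in\mathbb{C}[W]$. Since $1+T$ is invertible as an operator on Hilbert space, so is $1+\Phi T\Phi^*$. The latter is therefore invertible in $C^*(W)^+=\Cm(W)^+$, and its class lies in the image of $\mu$ by Theorem \ref{yu}.

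The map $q_*$ is induced by conjugation with an isometry $V_q$ that sends the summand at $w$ into the summand at $q(w)$. As $V_q\Phi$ is a diagonal isometry, $q_*[1+\Phi T\Phi^*]=[1+T]$. The lemma follows from the naturality of $\mu$.
\end{proof}

\section{Reduction to surjectivity for coarse disjoint unions}\label{s4}

\begin{definition}
An admissible space $X$ is \emph{split} if it is a disjoint union of \emph{blocks} $X_n$, $n\geqslant1$, possibly empty, such that each $p(X_n)$ is finite, each $y\in Y$ lies in only finitely many $p(X_n)$, and $d(X_n,X\setminus X_n)\to\infty$.
\end{definition}

These conditions survive passing to a subspace, and merging finite runs of consecutive blocks. By \eqref{eq:adm}, a finite union of blocks has Property A. Sections \ref{s5}--\ref{s7} are devoted to the following statement.

\begin{theorem}\label{onto}
For every split space $X$, the map $\mu:KX_1(X)\to K_1(\Cm(X))$ is surjective.
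\end{theorem}

In this section we show that it implies Theorem \ref{main}.

\begin{proposition}\label{annuli}
If $\mu$ is an isomorphism for all split spaces, then it is an isomorphism for all admissible spaces.
\end{proposition}
\begin{proof}
Fix $y_0\in Y$ and let $\ell(x)=d(p(x),y_0)$, a $1$-Lipschitz function. Let $A$ and $B$ be the subsets of $X$ on which $\lfloor\sqrt{\ell}\rfloor$ is even and odd, respectively. Then $\ell(A_R)$ lies in the union of the intervals $[k^2-R,(k+1)^2+R]$ with $k$ even. The gaps between these intervals tend to infinity, so $A_R$ is split. The same holds for $B_R$. Thus $A$, $B$ and all the $A_R\cap B_R$ are split, and (F2) and the five lemma apply.
\end{proof}

\begin{proposition}\label{double}
Theorem \ref{onto} implies that $\mu$ is an isomorphism for all split spaces.
\end{proposition}
\begin{proof}
Let $X$ be split.

\textbf{Step 1. Surjectivity in degree zero.} The space $X\times\mathbb{Z}$ is split, with blocks $X_n\times\mathbb{Z}$. By (F2) and (F3), the map $\partial:K_1(\Cm(X\times\mathbb{Z}))\to K_0(\Cm(X))$ is onto. Since $\partial$ commutes with $\mu$, we conclude that $\mu$ is surjective in both degrees for every split space.

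\textbf{Step 2. A double cone.} Fix $d$, and merge the first few blocks so that distinct blocks are more than $d$ apart. Then $P=P_d(X)$ is the disjoint union of the complexes $P_n=P_d(X_n)$. It has its usual proper metric, for which $X\subseteq P$ is a coarse equivalence. Regard points of $P$ as probability vectors in $\ell^1(X)$. Give $Z=P\times[-1,1]$ the proper metric induced by the embedding
\[(z,\tau)\longmapsto\bigl(z,\ n(1-|\tau|)z,\ n\tau\bigr)\in P\times\ell^1(X)\times\mathbb{R},\qquad z\in P_n.\]
Let $Z_\pm=\{\pm\tau\geqslant0\}$ and $Z_0=\{\tau=0\}$. The cover $Z=Z_+\cup Z_-$ is excisive, since $(z,\tau)$ is within $2n|\tau|$ of $(z,0)$. The projection $Z\to P$ is continuous and coarse. So are the maps $j_\pm:P\to Z_\pm$, $z\mapsto(z,\pm1)$, because only finitely many blocks come within a given distance of another block.

Let $f:Z\to X$ send $(z,\tau)$ to some point of the support of $z$. This map is bornologous. Over a subset of $X$ of diameter at most $S$, the first coordinate of the embedding is bounded and the second involves boundedly many points of $X$. Hence
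\begin{equation}\label{eq:RM}
\text{the sets } f^{-1}(U),\ \operatorname{diam}U\leqslant S,\ \text{uniformly coarsely embed in some }\mathbb{R}^{M(S)}.
\end{equation}
The case $S=0$ and the bounded geometry of $X$ show that $Z$ has bounded geometry. Pulling back partitions of unity along $f$, and using \eqref{eq:RM} and Lemma \ref{glue}, we see that $p\circ f$ satisfies \eqref{eq:adm}. So a net in $Z$ is split, with blocks lying over the $X_n$. By Step 1, $\mu$ is surjective for $Z$.

Next, apply Lemma \ref{magnify} to $Z_0$ with $a(z,0)=nz$. The set $\{\|a\|_1<K\}$ is coarsely equivalent to a finite union of blocks of $X$. The set $\{a_x\neq0\}$ lies in $f^{-1}(B(x,d))$, so \eqref{eq:RM} applies to it. Thus $Z_0$ has Property A, and $\mu$ is an isomorphism for $Z_0$.

\textbf{Step 3. Injectivity.} Every element of $KX_*(X)$ has the form $\bar\alpha$ with $\alpha\in K_*(P_d(X))$ for some $d$. Suppose that $\mu(\bar\alpha)=0$. Let $\alpha_0\in K_*(Z_0)$ correspond to $\alpha$ under the homeomorphism $z\mapsto(z,0)$. As a map into $Z_\pm$, this homeomorphism is properly homotopic to $j_\pm$. So $\bar\alpha_0$ maps to $(j_\pm)_*\bar\alpha$ in $KX_*(Z_\pm)$, and therefore $\mu(\bar\alpha_0)$ maps to zero in both groups $K_*(\Cm(Z_\pm))$.

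By (F2) and surjectivity for $Z$, there is $\zeta\in KX_{*+1}(Z)$ with $\mu(\bar\alpha_0)=\partial\mu(\zeta)=\mu(\partial\zeta)$. Injectivity for $Z_0$ gives $\bar\alpha_0=\partial\zeta$, and exactness gives $(j_+)_*\bar\alpha=0$. Projecting from $Z_+$ to $P$, we obtain $\bar\alpha=0$.
\end{proof}

\section{The Bott-Dirac operator}\label{s5}

This section concerns only the real Hilbert space $H$. It contains all the analysis that we need.

\subsection{Fock space}

We recall standard facts, see \cite[Section 5.2]{BR97}. Let $\cF=\operatorname{Sym}(H_{\mathbb{C}})\otimes\Lambda(H_{\mathbb{C}})$ be the tensor product of the symmetric and antisymmetric Fock spaces. Denote by $\Omega$ the vacuum vector, by $\cN$ the total degree, and by $\sa(\xi)$ and $\sfc(\xi)$ the annihilation operators of the two factors. We grade $\cF$ by the parity $\gamma$ of the exterior degree and put $P_-=(1-\gamma)/2$.

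An orthogonal operator $U$ on $H$ induces an even unitary $\Gamma(U)$ fixing $\Omega$. The Weyl unitaries $V(\xi)=\exp(\sa^*(\xi)-\sa(\xi))$, $\xi\in H_{\mathbb{C}}$, are even, depend strongly continuously on $\xi$, and preserve the domain of $\cN^{1/2}$. They satisfy
\begin{equation}\label{eq:weyl}
V(\xi)^*\sa(e)V(\xi)=\sa(e)+\langle e,\xi\rangle.
\end{equation}
For each $t\geqslant0$, the formula
\[\pi_t(g)=V(tb)\Gamma(U),\qquad\text{where } g(\omega)=U\omega+b,\]
defines a unitary representation of the group of affine isometries of $H$.

The position operators $\sx(e)=\frac12(\sa(e)+\sa^*(e))$, $e\in H$, commute. For a finite-dimensional subspace $E\subseteq H$ there is an identification $\cF\cong L^2(E)\otimes\cF'$ under which $\sx(e)$ and $V(ie)$, $e\in E$, are multiplication by $\langle e,\omega\rangle$ and $e^{2i\langle e,\omega\rangle}$. Since $\sx(e)^2\leqslant\sa^*(e)\sa(e)+\frac12$ for unit vectors $e$, we have, as quadratic forms on $L^2(E)\otimes\cF'$,
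\begin{equation}\label{eq:moment}
|\omega|^2\leqslant\cN+\tfrac12\dim E.
\end{equation}
Let $t>0$, and let $f$ be a bounded Borel function on $H$ that factors through the orthogonal projection $\pr_E$ for some such $E$. Write $M_t(f)$ for multiplication by $f(\omega/t)$, which does not depend on the choice of $E$. The map $M_t$ is a $*$-homomorphism into the even operators, and \eqref{eq:weyl} gives
\begin{equation}\label{eq:cov}
\pi_t(g)^*M_t(f)\pi_t(g)=M_t(f\circ g).
\end{equation}

\subsection{The Bott projection}

Let $\beta$ be a self-adjoint operator on $H$ which is a scalar plus a finite rank operator. The \emph{Bott-Dirac operator} is
\[Q(\beta)=\sum_i\bigl(\sa^*(e_i)\sfc(\beta e_i)+\sa(e_i)\sfc^*(\beta e_i)\bigr),\]
where $(e_i)$ is any orthonormal basis of $H$. It is odd, linear in $\beta$, and bounded on each eigenspace of $\cN$, which it preserves. We take the self-adjoint direct sum over these eigenspaces. If $\beta e_i=\beta_ie_i$, the commutation relations give
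\begin{equation}\label{eq:square}
Q(\beta)^2=\sum_i\beta_i^2\bigl(\sa^*(e_i)\sa(e_i)+\sfc^*(e_i)\sfc(e_i)\bigr).
\end{equation}
So $Q(\beta)^2\leqslant\|\beta\|^2\cN$, and $Q(\beta)^2\geqslant h^2\cN$ if $\beta\geqslant h>0$. We call $\beta$ a \emph{weight} if it is positive and invertible and its scalar part is at least $1$.

Let $\theta(s)=\pi\max(-1,\min(s,1))$. For an odd self-adjoint operator $Q$ on $\cF$, put
\[D(Q)=\tfrac12\bigl(\gamma\,(1+\cos\theta(Q))+\sin\theta(Q)\bigr).\]
The operator $\gamma\cos\theta(Q)+\sin\theta(Q)$ is a self-adjoint unitary. Hence $P_-+D(Q)$ is a projection and $\|D(Q)\|\leqslant1$. The functions $1+\cos\theta$ and $\sin\theta$ vanish outside $(-1,1)$, so they are uniform limits of polynomials in $(s\pm i)^{-1}$. Consequently there is a bounded non-decreasing function $m$, with $m(\delta)\to0$ as $\delta\to0$, such that
\begin{equation}\label{eq:m}
\|D(Q)-D(Q')\|\leqslant m\bigl(\|(Q+i)^{-1}-(Q'+i)^{-1}\|\bigr)
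\end{equation}
for all such $Q,Q'$. We abbreviate $D(Q(\beta))$ to $D(\beta)$. Note that $\Gamma(U)D(\beta)\Gamma(U)^*=D(U\beta U^*)$.

\begin{lemma}\label{bott}
Let $\beta,\beta'\geqslant h>0$ be weights, and let $\xi\in H_{\mathbb{C}}$.
\begin{enumerate}
\item[(1)] $D(\beta)$ has finite rank. If $\beta\geqslant1$, it is the projection onto $\mathbb{C}\Omega$.
\item[(2)] $\|D(\beta)-D(\beta')\|\leqslant m(\|\beta-\beta'\|/h)$.
\item[(3)] $\|V(\xi)D(\beta)V(\xi)^*-D(\beta)\|\leqslant m(|\beta\xi|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Only finitely many $\beta_i$ are less than $1$, and all are at least $h$. By \eqref{eq:square}, the spectral subspace of $Q(\beta)$ for $(-1,1)$ is finite-dimensional. It equals $\mathbb{C}\Omega$ if $\beta\geqslant1$.

(2) We have $Q(\beta-\beta')^2\leqslant\|\beta-\beta'\|^2\cN\leqslant h^{-2}\|\beta-\beta'\|^2Q(\beta)^2$. Therefore
\[(Q(\beta')+i)^{-1}-(Q(\beta)+i)^{-1}=(Q(\beta')+i)^{-1}Q(\beta-\beta')(Q(\beta)+i)^{-1}\]
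has norm at most $\|\beta-\beta'\|/h$. Apply \eqref{eq:m}.

(3) By \eqref{eq:weyl}, $V(\xi)Q(\beta)V(\xi)^*=Q(\beta)-\sfc(\beta\xi)-\sfc^*(\beta\xi)$. The perturbation has norm $|\beta\xi|$. Apply \eqref{eq:m} again.
\end{proof}

The next lemma says that $D(\beta)$ is nearly local in the directions in which $\beta$ is small.

\begin{lemma}\label{local}
Fix $\eps,\eta\in(0,1]$ and $k\in\mathbb{N}$, and put $\lambda=2/(\eps\eta)$. The following holds for all sufficiently large $n$. Let $E\subseteq H$ have dimension at most $k$, and let $\beta\geqslant\eps/n$ be a weight which equals $\eps/n$ on $E$. Put $\chi=M_n(1_{\{|\pr_E\omega|\leqslant\lambda\}})$. Then there is a compact operator $D'=\chi D'\chi$ such that $\|D'-D(\beta)\|\leqslant3\eta$ and
\[M_n(1_A\circ\pr_E)\,D'\,M_n(1_{A'}\circ\pr_E)=0\]
for all Borel sets $A,A'\subseteq E$ with $d(A,A')>1/n$.
\end{lemma}
\begin{proof}
Write $D=D(\beta)$. A unit vector $\zeta$ in the range of $D$ satisfies $\|Q(\beta)\zeta\|\leqslant1$, so $\langle\zeta,\cN\zeta\rangle\leqslant n^2/\eps^2$. For $n^2\geqslant k$, Chebyshev's inequality and \eqref{eq:moment} give
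\[\|(1-\chi)\zeta\|^2\leqslant\frac{n^2/\eps^2+k/2}{\lambda^2n^2}\leqslant\eta^2.\]
Hence $\|\chi D\chi-D\|\leqslant2\eta$.

For each dimension up to $k$, fix a probability density $\kappa$ whose transform $\hat\kappa(\omega)=\int e^{2i\langle\xi,\omega\rangle}\kappa(\xi)\,d\xi$ vanishes for $|\omega|>1$. Define the compact operator
\[D''=\int_EV(i\xi)\,D\,V(i\xi)^*\,\kappa(\xi)\,d\xi.\]
By Lemma \ref{bott}(3), $\|D''-D\|\leqslant\int m(\eps|\xi|/n)\kappa(\xi)\,d\xi$. This is at most $\eta$ for large $n$, by dominated convergence. On $L^2(E)\otimes\cF'$ the finite rank operator $D$ has a square-integrable kernel $D(\omega,\omega')$. The kernel of $D''$ is $\hat\kappa(\omega-\omega')D(\omega,\omega')$, which vanishes for $|\omega-\omega'|>1$. Take $D'=\chi D''\chi$.
\end{proof}

\section{The transfer}\label{s6}

Throughout Sections \ref{s6} and \ref{s7}, $X$ is split. In this section we replace a given class in $K_1(\Cm(X))$ by a representative to which Lemma \ref{local} applies.

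\subsection{Cocycles and weights}

Put $Y_n=p(X_n)$ and $B_n(y,r)=B(y,r)\cap Y_n$. After merging blocks, we may assume that for $n\geqslant2$ the set $Y_n$ misses the finite set $K_{7n^2}$ of Definition \ref{fce}. Fix $n\geqslant2$. The objects below depend on $n$, which we omit from the notation.

For $y\in Y_n$ let $C=B_n(y,3n^2)$, and let $t_y(z)$, $z\in C$, be $t_C(z)$ followed by the translation that takes $t_C(y)s(y)$ to $0$. For $d(y,y')\leqslant3n^2$ set
\[g_{yy'}=t_y(z)t_{y'}(z)^{-1},\qquad b(y,y')=g_{yy'}(0)=t_y(y')s(y').\]
Here $z$ is any point at which both charts are defined. If $y,y',y''$ are pairwise within $3n^2$, we can use $z=y$ throughout. This gives
\begin{equation}\label{eq:cocycle}
g_{yy'}g_{y'y''}=g_{yy''},\qquad g_{yy'}(b(y',y''))=b(y,y''),\qquad
\rho_1(d(y,y'))\leqslant|b(y,y')|\leqslant\rho_2(d(y,y')).
\end{equation}

Let $E_j(y)$ be the linear span of the vectors $b(y,z)$, $z\in B_n(y,j)$, and let $\Pi_j(y)$ be the projection onto it. Given $\eps\in(0,1]$ and $t\in[0,n]$, put $h_t=\min(1,\eps/t)$, with $h_0=1$, and
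\[\beta_{y,t}=h_t+\frac1{n^2}\sum_{j=n+1}^{n+n^2}\bigl(1-\Pi_j(y)\bigr),\qquad D_{y,t}=D(\beta_{y,t}).\]
Then $\beta_{y,t}$ is a weight, $\beta_{y,t}\geqslant h_t\geqslant\eps/n$, and $\beta_{y,t}=h_t$ on $E_n(y)$. The averaging over $j$ makes these weights almost invariant.

\begin{lemma}\label{invariant}
Let $R\leqslant n$ be a positive integer. For $y,y'\in Y_n$ with $d(y,y')\leqslant R$, and $t\in[0,n]$,
\[\|\pi_t(g_{yy'})D_{y',t}-D_{y,t}\pi_t(g_{yy'})\|\leqslant m\Bigl(\frac R{\eps n}\Bigr)+m(\eps\rho_2(R)).\]
\end{lemma}
\begin{proof}
Write $g_{yy'}(\omega)=U\omega+b$, so that $b=b(y,y')$. By \eqref{eq:cocycle}, $Ub(y',z)=b(y,z)-b$. Hence $U\Pi_j(y')U^*\leqslant\Pi_{j+R}(y)$ for $j\leqslant n+n^2$, and symmetrically $\Pi_j(y)\leqslant U\Pi_{j+R}(y')U^*$. Summing over $j$ and telescoping, we get
\[\|U\beta_{y',t}U^*-\beta_{y,t}\|\leqslant R/n^2.\]
Also $b\in E_n(y)$, so $|\beta_{y,t}(tb)|=th_t|b|\leqslant\eps\rho_2(R)$. Now apply Lemma \ref{bott}(2), with $h=\eps/n$, and Lemma \ref{bott}(3).
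\end{proof}

\subsection{Twisting an invertible element}

Let $\mathbb{Q}_+$ be the set of nonnegative rationals, and let $\pi=\bigoplus_{t\in\mathbb{Q}_+}\pi_t$ act on $\ell^2(\mathbb{Q}_+)\otimes\cF$. We enlarge $\cH$ to $\cH\otimes\ell^2(\mathbb{Q}_+)\otimes\cF$. For $T\in\mathbb{C}[X]$ define a multiplier $\wT$ by
\[\wT(x,x')=T(x,x')\otimes\pi(g_{p(x)p(x')})\]
if $x,x'$ lie in the same block $X_n$ with $n\geqslant2$ and $d(x,x')\leqslant n$, and by $\wT(x,x')=0$ otherwise. Let $1_{\geqslant n}$ be the projection onto the blocks of index at least $n$.

\begin{lemma}\label{twist}
For every $T\in\mathbb{C}[X]$ we have $\lim_n\|1_{\geqslant n}\wT\|\leqslant\|T\|$.
\end{lemma}
\begin{proof}
The map $T\mapsto\wT$ is linear and preserves adjoints, and $\wT$ commutes with each $1_{\geqslant n}$. By \eqref{eq:cocycle}, $\widetilde{ST}$ and $\widetilde S\wT$ agree outside finitely many blocks. So the left-hand side is a $C^*$-seminorm on $\mathbb{C}[X]$, and it is bounded by the maximal one.
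\end{proof}

Fix a class in $K_1(\Cm(X))$, and put $\eta=1/100$. Absorbing matrices into $\cH$ and approximating a unitary, we represent the class by $u=1+T$, where $T\in\mathbb{C}[X]$ and
\[\|u^*u-1\|<\eta,\qquad\|uu^*-1\|<\eta.\]
In particular $\|T\|\leqslant3$. Let the positive integer $R$ bound the propagation of $T$. Choose $\eps\in(0,1]$ so that $m(\eps\rho_2(R))\leqslant\eta/(6C_R)$.

For large $n_0$, the projection $1_{\geqslant n_0}$ commutes with $T$, and so
\[[u]=[1+(1-1_{\geqslant n_0})T]+[1+1_{\geqslant n_0}T].\]
The first summand lies in the image of $\mu$, by Lemma \ref{lift} with $W=\bigcup_{n<n_0}X_n$. \emph{We may therefore assume that $T$ is supported on the blocks with $n\geqslant n_0$, where $n_0$ is as large as we please.} Increasing $n_0$ does not affect $R$ or $\eps$.

Take $n_0\geqslant\max(2,R)$ so large that $d(X_n,X\setminus X_n)>R$ for $n\geqslant n_0$, that $m(R/(\eps n_0))\leqslant\eta/(6C_R)$, and that $\tilde u=1+\wT$ satisfies
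\begin{equation}\label{eq:unitary}
\|\tilde u^*\tilde u-1\|<\eta,\qquad\|\tilde u\tilde u^*-1\|<\eta.
\end{equation}
The last condition can be met by applying Lemma \ref{twist} to $u^*u-1$ and $uu^*-1$.

Let $J=(J_n)_{n\geqslant n_0}$ be a sequence of finite sets $J_n\subseteq\mathbb{Q}\cap[0,n]$. Let $D^J$ be the diagonal matrix whose entry at $x\in X_n$ is $1\otimes D_{p(x),t}$ on the summands $t\in J_n$ and zero on the others. It is zero on the blocks with $n<n_0$. We regard $P_-$ as a constant diagonal matrix, which commutes with $\wT$. Then $P_-+D^J$ is a projection, and Lemma \ref{invariant} and \eqref{eq:CR} give
\begin{equation}\label{eq:comm}
\|[\tilde u,P_-+D^J]\|\leqslant\eta.
\end{equation}
The \emph{transfer} of $u$ is
\begin{equation}\label{eq:v}
v(J)=1+\wT D^J(1+P_-\wT^*).
\end{equation}
The entries of $T$ are compact and each $D_{y,t}$ has finite rank. So $v(J)-1$ belongs to $\mathbb{C}[X]$, and its propagation is at most $2R$.

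\begin{lemma}\label{invertible}
The element $v(J)$ is invertible in $\Cm(X)^+$, and $\|v(J)^{-1}\|<2$. In particular, every element of $1+\mathbb{C}[X]$ within $1/2$ of $v(J)$ is invertible and has the same $K_1$-class.
\end{lemma}
\begin{proof}
Let $F=P_-+D^J$ and $A=1+\wT F=\tilde uF+1-F$. Then
\begin{align*}
A^*A-1&=F(\tilde u^*\tilde u-1)F+F\tilde u^*(1-F)+(1-F)\tilde uF,\\
AA^*-1&=[\tilde u,F]\tilde u^*+F(\tilde u\tilde u^*-1).
\end{align*}
Both have norm at most $3\eta$, by \eqref{eq:unitary} and \eqref{eq:comm}. The same is true for $A_0=1+\wT P_-$. Now
\[v(J)=1+(A-A_0)A_0^*=AA_0^*+(1-A_0A_0^*).\]
The inverse of $AA_0^*$ has norm at most $(1-3\eta)^{-1}$. Hence $v(J)$ is invertible and $\|v(J)^{-1}\|\leqslant(1-6\eta)^{-1}<2$.
\end{proof}

Write $v_{\mathrm{start}}$ for $v(J)$ with $J_n=\{0\}$ for all $n$, and $v_{\mathrm{end}}$ for $v(J)$ with $J_n=\{n\}$ for all $n$.

\begin{proposition}\label{class}
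We have $[u]=[v_{\mathrm{start}}]=[v_{\mathrm{end}}]$ in $K_1(\Cm(X))$.
\end{proposition}
\begin{proof}
Since $\beta_{y,0}\geqslant1$, the operator $D_{y,0}$ is the projection onto $\mathbb{C}\Omega$. The vector $\Omega$ is fixed by $\pi_0$ and killed by $P_-$. So $v_{\mathrm{start}}-1$ is $T$ tensored with a fixed rank one projection, and $[v_{\mathrm{start}}]=[u]$.

On the block $X_n$, the matrix $v(J)-1$ is a direct sum of matrices $T_{n,t}$ over $t\in J_n$, and the formula for $T_{n,t}$ makes sense for all real $t\in[0,n]$. Its entries are sums of boundedly many terms. Each term is a bounded operator independent of $t$, tensored with an operator of the form
\[\pi_t(g_{yy'})D_{y',t}\qquad\text{or}\qquad\pi_t(g_{yy'})D_{y',t}P_-\pi_t(g_{y'y''}).\]
These are norm continuous in $t$, because $D_{y',t}$ is compact and norm continuous and $\pi_t(g)$ is a strongly continuous path of unitaries. There are only finitely many of them, because $Y_n$ is finite. We can therefore choose rationals $0=t_0<t_1<\dots<t_{l_n}=n$ such that all entries of $T_{n,t_j}-T_{n,t_{j-1}}$ have norm at most $1/(4C_{2R})$.

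Let $J_n$ consist of these points, and put $J_n'=J_n\setminus\{0\}$ and $J_n''=J_n\setminus\{n\}$. Then
\[v_{\mathrm{start}}\,v(J')=v(J)=v(J'')\,v_{\mathrm{end}}.\]
Let $\sigma$ be the diagonal unitary which, over $X_n$, permutes the summands $t_0,\dots,t_{l_n}$ cyclically. By \eqref{eq:CR}, $\|\sigma v(J'')\sigma^*-v(J')\|\leqslant1/4$. So $[v(J'')]=[v(J')]$ by Lemma \ref{invertible}, and cancelling gives $[v_{\mathrm{start}}]=[v_{\mathrm{end}}]$.
\end{proof}

\section{Proof of the main theorem}\label{s7}

It remains to perturb $v_{\mathrm{end}}$ to an element that is controlled over a space with Property A. Over $X_n$, the matrix $v_{\mathrm{end}}-1$ lives on the summand $t=n$. We drop the other summands and work on $\cH\otimes\cF$.

Put $\lambda=2/(\eps\eta)$. Choose an integer $r\geqslant R$ with
\begin{equation}\label{eq:r}
\rho_1(r-R)\geqslant2\lambda+1,
\end{equation}
and let $k$ bound the cardinality of the $(r+R)$-balls of $Y$. These constants do not depend on $n_0$. Increase $n_0$ so that $n_0\geqslant r+R$ and Lemma \ref{local} holds for all $n\geqslant n_0$. For $y\in Y_n$ write $E(y)=E_{r+R}(y)$. Then $\dim E(y)\leqslant k$, and $\beta_{y,n}=\eps/n$ on $E(y)$.

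\subsection{A space with Property A}

Define a subspace of $X\times\ell^1(Y)$ by
\[W=\bigl\{(x,a):\ x\in X_n,\ n\geqslant n_0,\ a:Y\to\mathbb{N},\ \operatorname{supp}a\subseteq B(p(x),r),\ \max a=n\bigr\}.\]
It has bounded geometry, since over each $x$ it is a subset of a lattice of rank at most $k$. The projection $q:W\to X$ is $1$-Lipschitz with finite fibres, so it is coarse.

\begin{lemma}\label{WA}
The space $W$ has Property A.
\end{lemma}
\begin{proof}
Apply Lemma \ref{magnify} to the map $(x,a)\mapsto a$. The projection $q$ coarsely embeds the set $\{\|a\|_1<K\}$ in a finite union of blocks. For $z\in Y$, the set $\{a_z\neq0\}$ is a subspace of $p^{-1}(B(z,r))\times\ell^1(B(z,2r))$. These products have equi-Property A, by \eqref{eq:adm} and the bounded geometry of $Y$.
\end{proof}

We now map $H$ to the fibres of $q$, by giving weight to those points $b(y,z)$ that are almost nearest to a given vector. For $y\in Y_n$, $\omega\in H$ and $z\in B_n(y,r)$, set
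\begin{equation}\label{eq:a}
a_y(\omega)_z=\Bigl\lfloor n\Bigl(1+\min_{z'\in B_n(y,r)}|\omega-b(y,z')|^2-|\omega-b(y,z)|^2\Bigr)_+\Bigr\rfloor,
\end{equation}
and set $a_y(\omega)_z=0$ for all other $z\in Y$. Then $\max a_y(\omega)=n$, so $(x,a_y(\omega))\in W$ whenever $x\in X_n$ and $p(x)=y$.

\begin{lemma}\label{voronoi}
Let $y,y'\in Y_n$ with $n\geqslant n_0$.
\begin{enumerate}
\item[(1)] The vector $a_y(\omega)$ depends only on $\pr_{E(y)}\omega$. If $|\omega-\omega'|\leqslant2/n$, then $\|a_y(\omega)-a_y(\omega')\|_1\leqslant k(8\rho_2(r)+1)$.
\item[(2)] If $d(y,y')\leqslant R$ and $|\pr_{E(y)}\omega|\leqslant\lambda$, then $a_{y'}(g_{y'y}\omega)=a_y(\omega)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In \eqref{eq:a} we may replace each $|\omega-b(y,z)|^2$ by
\[f_z(\omega)=|b(y,z)|^2-2\langle\omega,b(y,z)\rangle.\]
For $z\in B_n(y,r)$ this function factors through $\pr_{E(y)}$ and is $2\rho_2(r)$-Lipschitz. This proves (1).

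By \eqref{eq:cocycle}, $|g_{y'y}\omega-b(y',z)|=|\omega-b(y,z)|$ for $z\in B_n(y',r)$. So $a_{y'}(g_{y'y}\omega)$ is given by the formula for $a_y(\omega)$, with $B_n(y',r)$ in place of $B_n(y,r)$. Both balls contain $B_n(y,r-R)$ and are contained in $B_n(y,r+R)$. If $r-R<d(y,z)\leqslant r+R$, then $b(y,z)\in E(y)$, and \eqref{eq:r} gives
\[f_z(\omega)\geqslant|b(y,z)|\bigl(|b(y,z)|-2\lambda\bigr)\geqslant1=1+f_y(\omega).\]
Such a point $z$ does not affect the minimum and receives weight zero. The two formulas therefore agree.
\end{proof}

\subsection{Lifting the transfer}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{onto}}}]
For $(x,a)\in W$ with $x\in X_n$, put
\[e_{(x,a)}=1\otimes M_n\bigl(1_{\{\omega:\ a_{p(x)}(\omega)=a\}}\bigr).\]
For fixed $x$ these projections are mutually orthogonal, have sum $1$, and commute with $P_-$.

Apply Lemma \ref{local} to $E(y)$ and $\beta_{y,n}$ to obtain $\chi_y$ and $D'_y$. Let $\chi$ and $D'$ be the diagonal matrices with entries $1\otimes\chi_{p(x)}$ and $1\otimes D'_{p(x)}$ over the blocks with $n\geqslant n_0$. Put
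\[v'=1+\wT D'(1+P_-\wT^*).\]
Then $v'-1\in\mathbb{C}[X]$. Since $\|\wT\|\leqslant3$ and $\|1+P_-\wT^*\|\leqslant2$, we have $\|v'-v_{\mathrm{end}}\|\leqslant18\eta<1/2$. By Lemma \ref{invertible} and Proposition \ref{class}, $v'$ is invertible and $[v']=[u]$.

The matrices $D'$ and $D'P_-$ are $W$-controlled, by Lemmas \ref{local} and \ref{voronoi}(1). So is $\wT\chi$. Indeed, let $x,x'\in X_n$ with $d(x,x')\leqslant R$, and put $y=p(x)$ and $y'=p(x')$. By \eqref{eq:cov},
\[e_{(x',a')}\,(\wT\chi)(x',x)\,e_{(x,a)}=T(x',x)\otimes\pi_n(g_{y'y})M_n(1_\Sigma),\]
where
\[\Sigma=\{\omega:\ a_{y'}(g_{y'y}\omega)=a',\ \ |\pr_{E(y)}\omega|\leqslant\lambda,\ \ a_y(\omega)=a\}.\]
By Lemma \ref{voronoi}(2), $\Sigma$ is empty unless $a=a'$.

Finally, $D'=\chi D'\chi$, so
\[v'-1=(\wT\chi)D'+(\wT\chi)D'P_-(\wT\chi)^*\]
is $W$-controlled. By Lemmas \ref{WA} and \ref{lift}, $[u]=[v']$ lies in the image of $\mu$.
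\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{main}}}]
A space with an A-by-FCE coarse fibration structure is admissible. By Theorem \ref{onto} and Propositions \ref{double} and \ref{annuli}, $\mu$ is an isomorphism for every admissible space.
\end{proof}

\begin{remark}
The proof uses the fibres of $p$ only through \eqref{eq:adm}. It does not need $p$ to be surjective, or the coarse equivalences in the definition of a fibration to be given by inclusions. The case $p=\mathrm{id}$ is the theorem of \cite{CWY13}. The maximal norm is essential in Lemma \ref{twist}, since twisting need not be continuous for the reduced norm.
\end{remark}

\end{document}
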